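\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,geometry,natbib,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Public Information Design with Correlated Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a designer who knows the players' types achieve with one public announcement whatever she could achieve with private messages? We show that the answer turns on one property of the type distribution: no player can guess another player's type with positive probability. This property is necessary and sufficient for public announcements to reproduce, in every finite-action game, all strict Bayes correlated equilibria, all Bayes correlated equilibria up to an arbitrarily small incentive error, and the designer's best guarantee under rationalizability. When incentive constraints bind and must hold exactly, the property is not enough, but a density for each pair of types is.
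\end{abstract}

\section{Introduction}

Information design usually assumes that the designer can speak to each player in private. Private messages generate all Bayes correlated equilibria \citep{bm}, and they help to eliminate unwanted equilibria \citep{mot}. Yet a regulator, an exchange, or a central bank may be able to make only public statements.

This restriction need not matter if the designer knows the players' private information. A player's type can then serve as an encryption key, so that one announcement means different things to different listeners. The difficulty is that types are also payoff-relevant. An announcement encrypted with one player's type tells the others something about that type, and this may change their incentives.

\cite{kmy} recently showed that the difficulty can be overcome when types are atomless and the type profile has a density with respect to the product of its marginals. They note that this assumption is stronger than necessary. It fails in simple models, for instance when two players observe overlapping but non-nested sets of variables, or when three players each observe one index of a two-dimensional fundamental. For which type distributions, then, can public communication replace private communication?

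This paper gives a necessary and sufficient condition. We call a type distribution \textit{pairwise atomless} if no player can guess any other player's type with positive probability. The condition asks for no density, and it allows any two players together to know everything.

We first present an example showing that the question is delicate. The types are pairwise atomless, and the designer wants to inform one player while keeping both from betting. If betting carries any positive fee, a public announcement achieves this. If the fee is zero, private communication still achieves it, but public communication is worthless (Proposition \ref{prop:example}).

Our main result (Theorem \ref{thm:main}) shows that pairwise atomlessness is equivalent to each of three properties of public communication. The first is that it attains every strict Bayes correlated equilibrium exactly. The second is that it attains every Bayes correlated equilibrium if players ignore arbitrarily small gains. The third is that it gives the designer the same guarantee as private communication when players may choose any rationalizable actions. None of these statements requires strategic complementarities or restricts the private messages.

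The main step is to control what the announcement reveals to \textit{almost every} type. A bound on average leakage would not do, because a small set of types who change their actions can lead everyone else to follow \citep{rubinstein,km}. We use a minimax argument to turn an average bound into a pointwise one.

The example shows that a stronger assumption is needed when incentive constraints bind. Theorem \ref{thm:exact} shows that it suffices for types to be atomless and for each \textit{pair} of types to have a density. Every Bayes correlated equilibrium is then attained exactly, by an announcement that is independent of each player's type. For this last question we obtain a sufficient condition and a counterexample, but not a characterization.

\textit{Related Literature}.
\cite{ls} replace private recommendations by a public announcement when players can first send the mediator private inputs, which act as keys. The paper closest to ours is \cite{kmy}, whose model we adopt. We also borrow from them the idea of sending a sequence of noisy public bits, each encrypted by a sign that depends on the recipient's type. They preserve incentives by sampling lists of fictitious types, and their results hold under a joint density or a conditional variant of it. Our necessary and sufficient condition is weaker than both, and we preserve incentives by a different method. For two players, Theorem \ref{thm:exact} is contained in their Theorem 3.1. For more players it weakens their joint density assumption. They also study the designer's worst equilibrium, either under strategic complementarities or for absolutely continuous private policies. Our result on adverse selection of play uses rationalizability instead, and it covers all finite-action games and all policies.

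Conditional atomlessness was used by \cite{akrrw} to purify mixed strategies approximately. Our choice of keys (Lemma \ref{lem:key}) is their second-moment argument, which is also familiar from hashing \citep{ill}. The prior in our example is related to extreme doubly stochastic measures, for which sums of one-variable functions are dense in $L^1$ \citep{douglas,lindenstrauss} and which need not charge any graph \citep{losert}. The trimming step in Lemma \ref{lem:core} is in the spirit of the outlier removal of \cite{dv}.

\section{Framework}\label{sec:model}

\subsection{Environment}

There are $n\ge2$ players. Player $i$ has a type $x_i\in X_i$, and the profile $x$ has distribution $F$.\footnote{All spaces are standard Borel and all functions are Borel. Statements about conditional expectations hold almost surely.} The designer observes the state $\xi=(\omega,x)$, where $\omega\in\Omega$ is any further information she has. The state has distribution $P$, with marginal $F$ on types. Player $i$ has a finite action set $A_i$ and a bounded payoff $u_i(a,\xi)$, and the designer has a bounded payoff $W(a,\xi)$. We hold $F$ fixed and call $(\Omega,P,A,u,W)$ an \textbf{environment}.

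\subsection{Private and public communication}

The designer commits to a \textbf{policy}, which draws messages $m=(m_1,\dots,m_n)$ conditional on $\xi$. Player $i$ observes $t_i=(x_i,m_i)$ and chooses an action. The policy is \textbf{public} if all players receive the same message, which we denote by $s$.

A strategy profile is an \textbf{$\varepsilon$-equilibrium} if, almost surely, every action that a player uses is within $\varepsilon$ of optimal given his information. An equilibrium is a $0$-equilibrium. The \textbf{outcome} is the joint distribution of $(\xi,a)$.

\begin{dfn}
A distribution of $(\xi,a)$ with marginal $P$ is a \textbf{Bayes correlated equilibrium} (BCE) if, for every $i$ and $b\in A_i$,
\[
\E[u_i(a,\xi)-u_i(b,a_{-i},\xi)\mid x_i,a_i]\ge0.
\]
It is \textbf{strict} if the inequality is almost surely strict on the event $\{a_i\ne b\}$.
\end{dfn}

The BCE are exactly the equilibrium outcomes of all policies. Strictness does not require the incentives to be bounded away from zero.

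\subsection{Guarantees}

A designer who cannot select the equilibrium may rely only on iterated dominance, in the interim correlated sense of \cite{dfm}. Fix a policy and let $R_i^0=A_i$. In round $k\ge1$, delete $b$ from $R_i^{k-1}(t_i)$ if some $\sigma\in\Delta(A_i)$ satisfies
\begin{equation}\label{eq:dom}
\E\Big[\min_{a_{-i}\in R^{k-1}_{-i}(t_{-i})}\big(u_i(\sigma,a_{-i},\xi)-u_i(b,a_{-i},\xi)\big)\Bigm| t_i\Big]>0.
\end{equation}
Let $R_i^k(t_i)$ be the set of remaining actions. The actions in $R_i(t_i)=\bigcap_kR_i^k(t_i)$ are \textbf{rationalizable}.\footnote{It suffices to consider $\sigma$ with rational coordinates, so these sets are measurable. They are nonempty, because a best response to a selection from $R^{k-1}_{-i}$ survives the first $k$ rounds.} The \textbf{guarantee} of the policy is $\E[\min_{a\in R(t)}W(a,\xi)]$.

\section{Motivating Example: Informing Without Inviting Bets}\label{sec:example}

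Let $z_0,z_1,\dots$ and $y$ be standard normal, and let $\theta$ and $\omega$ be uniform on $\{-1,1\}$, all independent. Let $e_1,e_2,\dots$ list the indicators of all rational boxes in finitely many of the $z_k$. We allow repetitions and order the list so that $e_k$ depends only on $z_0,\dots,z_{k-1}$. The types are
\[
x_1=(z_0,z_1,\dots),\qquad x_2=(\theta,y,w_1,w_2,\dots),\qquad w_k=2^{-k}e_k+\theta z_k .
\]
Thus player 2 has a faint signal about each feature of player 1's type.

Player 1 makes a guess $g\in\{-1,1\}$, and each player chooses a bet $b_i\in\{-1,0,1\}$. Betting carries a fee $\kappa\ge0$. Payoffs are
\[
\begin{aligned}
u_1&=g\omega+b_1\omega\theta+|b_1|(|b_2|-\kappa),\\
u_2&=b_2\omega+|b_2|(|b_1|-\kappa),\\
W&=g\omega(1-|b_1|).
\end{aligned}
\]
We call this the \textbf{betting environment}. If the designer privately tells $\omega$ to player 1, it is an equilibrium for him to guess $\omega$ and for nobody to bet. The designer then obtains $1$, her highest payoff.

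\begin{prop}\label{prop:example}
In the betting environment, neither player can guess the other's type with positive probability. Moreover:
\begin{enumerate}
\item If $\kappa>0$, some public policy has an equilibrium in which the designer obtains $1$.
\item If $\kappa=0$, the designer obtains $0$ in every equilibrium of every public policy.
\end{enumerate}
\end{prop}

To see what goes wrong, suppose the designer encrypts $\omega$ using some feature $e_k$ of player 1's type. Since $e_k=2^k(w_k-\theta z_k)$, the announcement must reveal something about $\omega w_k$ or about $\omega\theta z_k$. In the first case player 2 has a profitable bet, and in the second player 1 does. A feature far down the list makes these profits small, so that a fee can deter the bets. Without a fee, any leak starts the betting, and the bonus for betting together spreads it. The proof is in Appendix \ref{app:example}.

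\section{Characterization Results}\label{sec:results}

\begin{dfn}
The distribution $F$ is \textbf{pairwise atomless} if $F(x_i=h(x_j))=0$ for all $i\ne j$ and every function $h:X_j\to X_i$.
\end{dfn}

Equivalently, the conditional distribution of $x_i$ given $x_j$ is almost surely atomless.

\begin{thm}\label{thm:main}
For any type distribution $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is pairwise atomless.
\item In every environment, every strict BCE is the outcome of an equilibrium of a public policy.
\item In every environment and for every $\varepsilon>0$, every BCE is the outcome of an $\varepsilon$-equilibrium of a public policy.
\item In every environment, the supremum of the guarantee over public policies equals its supremum over all policies.
\end{enumerate}
The strategies in 2 and 3 can be taken to be pure.
\end{thm}

\textit{Proof Sketch}. If player $j$ can sometimes guess $x_i$, he can sometimes read whatever player $i$ reads, and a simple guessing game violates 2, 3, and 4. The converse rests on the following lemma.

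\begin{lem}\label{lem:encrypt}
Suppose $F$ is pairwise atomless. Fix a policy with countably many messages and a number $\varepsilon>0$. For each player $j$, fix finitely many bounded functions $\phi_{jk}(\xi,m)$ and a tolerance $\eta_j(t_j)>0$. There is a signal $s$, drawn conditional on $(\xi,m)$, such that for all $j$ and $k$, almost surely:
\begin{enumerate}
\item[(a)] $m_j$ is a function of $(x_j,s)$;
\item[(b)] $\big|\E[\phi_{jk}\mid x_j,s]-\E[\phi_{jk}\mid t_j]\big|\le\eta_j(t_j)$;
\item[(c)] $\exp(-\varepsilon)\Pr(s\in B)\le\Pr(s\in B\mid x_j)\le\exp(\varepsilon)\Pr(s\in B)$ for every $B$.
\end{enumerate}
\end{lem}

By (a), each player decodes his message without error. By (b), any finite list of strict incentives survives. By (c), an outsider learns almost nothing about any one type. Statements 2 and 3 follow by encrypting the recommended actions. For statement 4, we encrypt for each player a record of when and why each of his actions is deleted under the private policy.

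The signal is a sequence of noisy bits. Each bit is addressed to one player and is encrypted by assigning random signs to the cells of a fine partition of his type space. The leakage to the others is then small on average. We cannot simply mute the bit on the types who learn too much, since this leaks information to further types. Instead we consider the dual problem, in which each type's constraint has a multiplier. The relevant multipliers are bounded in $L^1$, so there is a level at which truncating them costs almost nothing. This shows that all constraints can be met at once with a negligible loss of precision.

\medskip
The condition is easy to check when players observe linear statistics of a common fundamental.

\begin{cor}\label{cor:linear}
Let $Z$ have a density on $\mathbb{R}^d$, and let $x_i=L_iZ$, where $L_i$ has full row rank and row space $V_i\neq\{0\}$. Then statements 2--4 of Theorem \ref{thm:main} hold if and only if no $V_i$ is contained in another $V_j$.
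\end{cor}

Indeed, given $x_j$, the vector $Z$ has a density on a translate of $\ker L_j$. The map $L_i$ is constant on this translate if $V_i\subseteq V_j$, and its level sets there are null otherwise. So in linear models the only obstacle is a player who knows everything that another player knows.

\subsection{Binding Incentive Constraints}

By Proposition \ref{prop:example}, the word ``strict'' cannot be removed from Theorem \ref{thm:main}. It can be removed under a stronger condition, which still concerns only pairs of players.

\begin{dfn}
The distribution $F$ has \textbf{pairwise densities} if each marginal $F_i$ is atomless and, for all $i\ne j$, the distribution of $(x_i,x_j)$ is absolutely continuous with respect to $F_i\otimes F_j$.
\end{dfn}

\begin{thm}\label{thm:exact}
Suppose $F$ has pairwise densities. In every environment, every BCE is the outcome of a pure equilibrium of a public policy whose message is independent of each player's type.
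\end{thm}

In the setting of Corollary \ref{cor:linear}, Theorem \ref{thm:exact} applies whenever $V_i\cap V_j=\{0\}$ for all $i\ne j$. This allows any number of players when $d=2$. A joint density requires the spaces $V_i$ to be linearly independent, which allows at most $d$ players. The proof is in Appendix \ref{app:exact}.

\section{Discussion}

\subsection{Uncountably Many Messages}

Lemma \ref{lem:encrypt} fails for general messages. Suppose a policy tells a secret bit to player 1 and tells $x_1$ to player 2. If both messages could be decoded from a public signal, then player 2 could decode the bit as well. Theorem \ref{thm:main} nevertheless allows all policies, because with finitely many actions only a countable summary of each message needs to be encrypted.

\subsection{Remaining Questions}

The distributions for which public policies attain all BCE exactly include those with pairwise densities, and they form a proper subset of the pairwise atomless ones. We do not know an intrinsic description of this class. We also do not know when public and private policies give the designer the same worst \textit{equilibrium} payoff in all games. Our argument preserves deletions of dominated actions, and it does not rule out new equilibria among the actions that remain.

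\appendix

\section{Proofs and Lemmas}

\subsection{Preliminary Results}

In this subsection, messages take countably many values and $F$ is pairwise atomless. Expectations are taken under a distribution $Q$ of $(\xi,m)$ whose marginal on types is equivalent to $F$. We use the standard fact that a draw from a conditional distribution given $\tau$ can be written as $\zeta(\tau,U)$, where $\zeta$ is Borel and $U$ is an independent uniform variable.

\begin{lem}\label{lem:key}
Fix a player $i$ and finitely many pairs $(\psi_k,\tau_k)$, where $\psi_k$ is bounded and $\tau_k$ is $x_j$ or $t_j$ for some $j\ne i$. For every $\gamma>0$ there is a function $e:X_i\to\{-1,1\}$ such that
\[
\sum_k\E\big|\E[e(x_i)\psi_k\mid\tau_k]\big|\le\gamma .
\]
\end{lem}

\begin{proof}
We may assume $|\psi_k|\le1$. For every function $h$ we have $Q(x_i=h(\tau_k))=0$, because there are only countably many values of $m_j$. Let $x_i'=\zeta(\tau_k,U)$ be a conditionally independent copy of $x_i$ given $\tau_k$. Conditioning on $U$ shows that $\Pr(x_i=x_i')=0$.

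Take a refining sequence of finite partitions $\mathcal C_N$ of $X_i$ that separates points. Let $e$ assign independent fair signs to the cells of $\mathcal C_N$. The average of $\E\big[\E[e\psi_k\mid\tau_k]^2\big]$ over the signs is
\[
\E\sum_{C\in\mathcal C_N}\E[\psi_k\one_{x_i\in C}\mid\tau_k]^2\le\E\sum_{C\in\mathcal C_N}Q(x_i\in C\mid\tau_k)^2 .
\]
The right-hand side is the probability that $x_i$ and $x_i'$ lie in the same cell, and it tends to zero. Sum over $k$ and apply the Cauchy--Schwarz inequality. For large $N$, some choice of signs works.
\end{proof}

\bigskip
The next lemma turns a small average violation into no violation. It makes no assumption on $Q$.

\begin{lem}\label{lem:repair}
For every integer $K$ and all $\rho,\delta>0$, there is $\gamma>0$ with the following property. Let $D$ be an event. For $k=1,\dots,K$, let $\tau_k$ be a random variable, let $|\phi_k|\le1$, and let $\eta_k\in(0,1]$ be a function of $\tau_k$ with $\eta_k\ge\rho$ on $D$. Suppose $|f|\le1$, $|r_0|\le\one_D$, and
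\[
\sum_k\E\big(|\E[r_0\phi_k\mid\tau_k]|-\eta_k\big)_+\le\gamma .
\]
Then there is $r$ with $|r|\le\one_D$ such that
\[
|\E[r\phi_k\mid\tau_k]|\le\eta_k\ \text{ for all }k,\qquad\E[rf]\ge\E[r_0f]-\delta .
\]
\end{lem}

\begin{proof}
Choose $M_0>1$ with $(K+1)/(\rho\log M_0)\le\delta/2$, and let $\gamma=\delta/(2M_0)$. Define
\[
\mathcal L(r,g)=\E[rf]+\sum_k\E\big[|g_k|\eta_k-rg_k\phi_k\big].
\]
Here $r$ ranges over the functions with $|r|\le\one_D$, and $g_k$ ranges over the bounded functions of $\tau_k$ that vanish on $\{\eta_k<\rho\}$. On that event $r=0$, so the $k$th constraint holds there automatically. Hence $\inf_g\mathcal L(r,g)$ equals $\E[rf]$ if $r$ satisfies all the constraints, and it equals $-\infty$ otherwise.

The set of $r$ is convex and weak$^*$ compact in $L^\infty$. The function $\mathcal L$ is affine and weak$^*$ continuous in $r$, and convex in $g$. Under these conditions $\max_r\inf_g\mathcal L=\inf_g\max_r\mathcal L$ \citep{fan}. It therefore suffices to find, for each $g$, some $r$ with $\mathcal L(r,g)\ge\E[r_0f]-\delta$.

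If $\sum_k\E[|g_k|\eta_k]\ge1$, take $r=0$. Otherwise $g^*=\max_k|g_k|$ satisfies
\[
\int_1^{M_0}Q(g^*>M)\,dM\le\E g^*<1/\rho .
\]
So some $M\in[1,M_0]$ satisfies $M\,Q(g^*>M)\le1/(\rho\log M_0)$. Let $r=r_0\one_{g^*\le M}$ and $\bar g_k=g_k\one_{|g_k|\le M}$. Then $rg_k=r\bar g_k$, and $\bar g_k$ is a function of $\tau_k$. Therefore
\[
\begin{aligned}
\sum_k\E[rg_k\phi_k]&\le\sum_k\E[r_0\bar g_k\phi_k]+KM\,Q(g^*>M)\\
&\le\sum_k\E[|g_k|\eta_k]+M\gamma+KM\,Q(g^*>M).
\end{aligned}
\]
Also $\E[rf]\ge\E[r_0f]-Q(g^*>M)$. It follows that
\[
\mathcal L(r,g)\ge\E[r_0f]-\frac{K+1}{\rho\log M_0}-M_0\gamma\ge\E[r_0f]-\delta,
\]
as required.
\end{proof}

\bigskip
We now construct one bit of the public signal. Fix a player $i$ and a value $\mu$ of his message, and write
\[
\chi=\one_{m_i=\mu}-Q(m_i=\mu\mid x_i),\qquad V=\E\chi^2 .
\]

\begin{lem}\label{lem:bit}
Given finitely many bounded functions $\phi_{jk}$, tolerances $\eta_j(t_j)>0$, and $\varepsilon>0$, there are functions $e:X_i\to\{-1,1\}$ and $r(\xi,m)\in[-\frac12,\frac12]$ such that, for all $j$ and $k$,
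\begin{equation}\label{eq:bit}
\E[re\chi]\ge V/32,\qquad|\Cov(r,\phi_{jk}\mid t_j)|\le\eta_j,\qquad|\E[r\mid x_j]|\le\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
If $V=0$, take $r=0$. Otherwise, after rescaling and lowering the tolerances, assume $|\phi_{jk}|\le1/2$ and $\eta_j,\varepsilon\le1$. Let $\bar\phi_{jk}=\phi_{jk}-\E[\phi_{jk}\mid t_j]$, so that the covariance in \eqref{eq:bit} is $\E[r\bar\phi_{jk}\mid t_j]$. Since $\chi$ is a function of $t_i$ and is centered given $x_i$,
\begin{equation}\label{eq:own}
\E[\chi\bar\phi_{ik}\mid t_i]=0,\qquad\E[\chi\mid x_i]=0 .
\end{equation}
For $\rho\in(0,\varepsilon)$, define
\[
\begin{aligned}
D_0&=\{\eta_j\ge\rho\text{ for all }j\},\\
D_1&=D_0\cap\big\{|\E[\chi\bar\phi_{ik}\one_{D_0}\mid t_i]|\le\eta_i\text{ for all }k\big\},\\
D&=D_1\cap\big\{|\E[\chi\one_{D_1}\mid x_i]|\le\varepsilon\big\}.
\end{aligned}
\]
As $\rho\to0$, we have $Q(D_0)\to1$. By \eqref{eq:own}, the conditional expectations defining $D_1$ then tend to zero in $L^1$. Since $\eta_i>0$, this gives $Q(D_1)\to1$. In the same way, $Q(D)\to1$. Fix $\rho$ with $\E[\chi^2\one_D]\ge3V/4$.

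Let $r_0=e\chi\one_D$ and $f=e\chi$. The event intersected with $D_0$ depends only on $t_i$, and the event intersected with $D_1$ depends only on $x_i$. So for every $e$, the function $r_0$ satisfies the last two inequalities in \eqref{eq:bit} for $j=i$. By Lemma \ref{lem:key}, we can choose $e$ to make the average violation for the players $j\ne i$ as small as we wish. Lemma \ref{lem:repair} with $\delta=V/4$ then gives a function bounded by $1$ that satisfies all these constraints and whose inner product with $f$ is at least $V/2$. Let $r$ be half of this function.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}\label{app:example}

Player 1 cannot guess $x_2$, because $y$ is atomless and independent of $x_1$. For player 2, note that $(z_0,\theta,y,w_1,\dots,w_{k-1})$ determines $z_1,\dots,z_{k-1}$ recursively. Given these variables, $w_k$ is therefore normal with variance one and mean in $[0,2^{-k}]$. Compare the distribution of $(z_0,x_2)$ with the product distribution in which the $w_k$ are replaced by independent standard normal variables. By the chain rule, the relative entropy is at most $\frac12\sum_k4^{-k}<\infty$. So the first distribution is absolutely continuous with respect to the second, and $\Pr(z_0=h(x_2))=0$ for every $h$. Thus $F$ is pairwise atomless.

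Suppose $\kappa>0$. The variable $\theta$ is independent of $(x_1,\omega)$, and $\omega$ is independent of $x_2$. Hence the outcome $g=\omega$, $b_1=b_2=0$ is a strict BCE, and Theorem \ref{thm:main} gives part 1.

Suppose $\kappa=0$, and fix an equilibrium of a public policy. Let $p_i(x_i,s)$ be the probability that player $i$ chooses $b_i=0$. Comparing $b_i=0$ with $b_i=\pm1$ gives
\[
\begin{aligned}
|\E[\omega\theta\mid x_1,s]|+\E[1-p_2\mid x_1,s]&=0&&\text{on }\{p_1>0\},\\
|\E[\omega\mid x_2,s]|+\E[1-p_1\mid x_2,s]&=0&&\text{on }\{p_2>0\}.
\end{aligned}
\]
Thus, almost surely, $p_1>0$ implies $p_2=1$, and $p_2>0$ implies $p_1=1$. So $p_1=p_2=\one_G$ for an event $G$. For every bounded function $\beta(s)$, the two displayed equations give
\[
\E[\omega\one_G\beta(s)e_k]=2^k\E[\omega\one_G\beta(s)w_k]-2^k\E[\omega\theta\one_G\beta(s)z_k]=0 .
\]
The rational boxes generate the Borel sets of $X_1$, so a monotone class argument yields $\E[\omega\one_G\mid x_1,s]=0$. Under player 1's strategy, the mean of $g(1-|b_1|)$ is a function of $(x_1,s)$ that vanishes off $G$. Hence $\E W=0$, which proves part 2.

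\subsection{Proof of Lemma \ref{lem:encrypt}}\label{app:encrypt}

Assume $\varepsilon\le1$. List the pairs $(i,\mu)$ of a player and a message value so that each appears infinitely often. We construct $s=(s_1,s_2,\dots)\in\{-1,1\}^{\mathbb N}$ one bit at a time, writing $s^N=(s_1,\dots,s_N)$.

Given $s^{N-1}$, let $Q$ be the conditional distribution of $(\xi,m)$. Apply Lemma \ref{lem:bit} to $Q$ and the $N$th pair $(i,\mu)$, with tolerances $2^{-N-1}\eta_j$ and $2^{-N-2}\varepsilon$. Draw $s_N=\pm1$ with probability $(1\pm r(\xi,m))/2$. Since $|r|\le1/2$, each new conditional distribution is equivalent to $Q$, so the construction can continue. There are finitely many histories at each step, so it defines a Borel kernel.

\textit{Part (a).} Let $v_N=\E\Var(\one_{m_i=\mu}\mid x_i,s^N)$, which is nonincreasing in $N$. Suppose step $N$ is assigned to $(i,\mu)$. Conditional on $s^{N-1}$, it reduces the expected variance by
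\[
\E_Q\big[\E_Q[\chi\mid x_i,s_N]^2\big]\ge\big(\E_Q[\chi e\,s_N]\big)^2=\big(\E_Q[re\chi]\big)^2\ge(V/32)^2 .
\]
The average of $V$ over histories is $v_{N-1}$. By Jensen's inequality, $v_N\le v_{N-1}-(v_{N-1}/32)^2$. This holds infinitely often, so $v_N\to0$. Thus every event $\{m_i=\mu\}$ is determined by $(x_i,s)$ up to a null set.

\textit{Part (b).} By Bayes' rule,
\[
\E[\phi_{jk}\mid t_j,s^N]-\E[\phi_{jk}\mid t_j,s^{N-1}]=\frac{s_N\Cov_Q(r,\phi_{jk}\mid t_j)}{1+s_N\E_Q[r\mid t_j]} .
\]
This is at most $2^{-N}\eta_j$ in absolute value. Sum over $N$ and use martingale convergence. By part (a), conditioning on $(t_j,s)$ is the same as conditioning on $(x_j,s)$.

\textit{Part (c).} Given $(x_j,s^{N-1})$, the bit $s_N$ has probability $(1+s_N\E_Q[r\mid x_j])/2$. Since $|\log(1+u)|\le2|u|$ for $|u|\le1/2$, the probability of each history $s^N$ given $x_j$ is within a factor $\exp(\varepsilon/2)$ of $2^{-N}$. Hence both the conditional and the unconditional distribution of $s$ are within this factor of the distribution of fair coin tosses. This proves (c).

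\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsubsection*{$1\implies2$ and $1\implies3$}

Regard a BCE as a policy with messages $m=a$. For $b\in A_j$, let
\[
\phi_{jb}(\xi,a)=u_j(a,\xi)-u_j(b,a_{-j},\xi).
\]
For statement 2, let $\eta_j$ be half the smallest value of $\E[\phi_{jb}\mid t_j]$ over $b\ne a_j$, or $1$ if there is no such $b$. For statement 3, let $\eta_j=\varepsilon$. Apply Lemma \ref{lem:encrypt}. The designer draws $a$, then draws $s$, and announces only $s$. Each player plays the action that he decodes. By (a), the outcome is the given BCE. Player $j$'s loss from deviating to $b$ is $\E[\phi_{jb}\mid x_j,s]$. By (b), this loss is nonnegative in the first case and at least $-\varepsilon$ in the second.

\subsubsection*{$1\implies4$}

Fix any policy. Define player $j$'s \textit{record} $m_j'$ as follows. For each $b\in A_j$, it states either that $b$ is never deleted, or the round $k$ in which $b$ is deleted together with the first rational $\sigma$, in a fixed enumeration, that satisfies \eqref{eq:dom}. The record is a function of $t_j$, takes countably many values, and determines all the sets $R_j^k(t_j)$.

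Let $\phi_{jb}(\xi,m')=1$ if $b$ is never deleted. Otherwise let it be the minimum inside \eqref{eq:dom}, with $k$ and $\sigma$ read from $m_j'$. By iterated expectations, $\E[\phi_{jb}\mid x_j,m_j']>0$. Apply Lemma \ref{lem:encrypt} to the records, with $\eta_j$ equal to half the smallest of these expectations. We obtain a public signal $s$ from which player $j$ decodes $m_j'$, and such that $\E[\phi_{jb}\mid x_j,s]>0$ for every $b$.

Let $\tilde R_j^k(x_j,s)$ be the sets of surviving actions under this public policy. We claim that $\tilde R_j^k\subseteq R_j^k$ almost surely. This is clear for $k=0$. Suppose it holds through round $k-1$ for all players, and suppose the record deletes $b$ in round $k$ by means of $\sigma$. The minimum in \eqref{eq:dom} over $\tilde R_{-j}^{k-1}$ is at least $\phi_{jb}$. Its expectation given $(x_j,s)$ is therefore positive, so $b\notin\tilde R_j^k$. The claim follows.

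Hence the public policy has a guarantee at least as high as the original one. Since public policies are policies, the two suprema are equal.

\subsubsection*{Each of 2, 3, and 4 implies 1}

Suppose $F$ is not pairwise atomless. After relabeling, some event $H=\{x_1=h(x_2)\}$ has probability $c>0$. Let $\omega$ be uniform on $\{-1,1\}$ and independent of $x$. Let $A_1=\{-1,1\}$ and $A_2=\{-1,0,1\}$, and give every other player one action. Set
\[
u_1=a_1\omega,\qquad u_2=a_2\omega\one_H-\tfrac c2|a_2|,\qquad W=\one_{a_1=\omega,\ a_2=0}.
\]
If only player 1 is told $\omega$, then $a_1=\omega$ and $a_2=0$ are the only rationalizable actions. This policy has guarantee $1$, and its outcome is a strict BCE.

Now take an $\varepsilon$-equilibrium of a public policy, with $\varepsilon\ge0$, and write $\E W=1-q$. Player 2's expected payoff is at most $\Pr(a_2\ne0)\le q$. He could instead play as player 1 would play at $(h(x_2),s)$, which yields at least $c-2q-c/2$. Hence $3q\ge c/2-\varepsilon$. This contradicts statements 2 and 3.

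No player's payoff depends on the others' actions, so every public policy has an equilibrium, and it uses only rationalizable actions. Every public guarantee is therefore at most $1-c/6$, which contradicts statement 4.

\section{Exact Implementation with Pairwise Densities}\label{app:exact}

For a vector-valued function $\Phi_j$ and an event $B$, write $\Gamma_j(B)=\E[\Phi_j\Phi_j^\top\one_B\mid x_j]$. Almost surely on $B$, the vector $\Phi_j$ lies in the range of $\Gamma_j(B)$. We write $\preceq$ for the positive semidefinite order and $\Gamma^+$ for the pseudoinverse.

\begin{lem}\label{lem:core}
Let $\Phi_1,\dots,\Phi_n$ take values in Euclidean unit balls. For every event $D_0$ and every $\delta>0$, there are an event $D\subseteq D_0$ and a constant $C$ such that $Q(D_0\setminus D)\le3n\delta$ and, for every $j$,
\[
\Phi_j\Phi_j^\top\preceq C\,\Gamma_j(D)\quad\text{almost surely on }D.
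\]
\end{lem}

\begin{proof}
Fix $j$. By \textit{draws} we mean conditionally independent draws from $Q$ given $x_j$. Say that an event $B$ has \textit{order} $d$ if $\Gamma_j(B)$ has rank at most $d$ and, almost surely, $d$ draws that all fall in $B$ give linearly independent values of $\Phi_j$.

Every event of positive probability contains an event of positive probability that has an order. To see this, choose a subevent $B$ of positive probability that minimizes the essential supremum $d$ of the rank of $\Gamma_j(B)$. Suppose $B$ does not have order $d$. Then for some $l<d$, with positive probability, draw $l+1$ falls in $B$ and its value of $\Phi_j$ lies in the span of the first $l$ values. Write the first $l$ draws as $\zeta(x_j,U_1),\dots,\zeta(x_j,U_l)$. By Fubini's theorem, we can fix $U_1,\dots,U_l$ and keep this probability positive. This gives a subevent of $B$, of positive probability, on which $\Phi_j$ lies in a subspace of dimension at most $l$ determined by $x_j$. That contradicts the choice of $B$.

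By exhaustion, there is an $L$ such that, for each $j$, at most $L$ disjoint events with an order cover all but probability $\delta$. Call them the \textit{cells} of $j$, and let $\lambda=\delta/L$. For a cell of order $d\ge1$, consider the probability, given $x_j$, that $d$ draws all fall in the cell and their values of $\Phi_j$ have Gram determinant at most $c$. It tends to zero with $c$. Fix $c>0$ so that, outside a set of types $x_j$ of probability at most $\delta$, it is at most $\lambda^d/2$ for every such cell. For each $j$, remove from $D_0$ these exceptional types and the states that lie in no cell. This removes probability at most $2n\delta$.

Next, cycle through all the cells infinitely often. At a cell $B$ of player $j$, with current set $D'$, remove
\[
B\cap\{Q(B\cap D'\mid x_j)<\lambda\}.
\]
For each cell and each value of $x_j$, something is removed at most once, and its conditional probability is less than $\lambda$. So the total probability removed is at most $nL\lambda=n\delta$. Let $D$ be the limiting set. Almost surely on $B\cap D$, we have $Q(B\cap D\mid x_j)\ge\lambda$.

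On a cell of order zero, $\Phi_j=0$. Let $B$ have order $d\ge1$. By the Cauchy--Binet formula, $d!$ times the product of the $d$ largest eigenvalues of $\Gamma_j(B\cap D)$ equals the expected Gram determinant of $d$ draws, restricted to the event that all fall in $B\cap D$. On $B\cap D$, this is at least $c\lambda^d/2$. All eigenvalues are at most one, so every nonzero eigenvalue is at least $c\lambda^d/(2\,d!)$. Hence, on $B\cap D$,
\[
\Phi_j\Phi_j^\top\preceq\frac{2\,d!}{c\lambda^d}\,\Gamma_j(B\cap D)\preceq\frac{2\,d!}{c\lambda^d}\,\Gamma_j(D).
\]
There are finitely many cells, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:exactbit}
Suppose $F$ has pairwise densities and there are finitely many messages. Then Lemma \ref{lem:bit} holds with $\eta_j=0$ and $\varepsilon=0$.
\end{lem}

\begin{proof}
Pairwise densities imply pairwise atomlessness. Assume $V>0$. Let $\Phi_j$ list the constant $1$ and the functions $\bar\phi_{jk}\one_{m_j=\mu'}$ for all $k$ and $\mu'$, scaled so that $|\Phi_j|\le1$. The required equalities say that $\E[r\Phi_j\mid x_j]=0$ for all $j$. By \eqref{eq:own}, $\E[\chi\Phi_i\mid x_i]=0$. Under $Q$, each pair $(x_j,x_l)$ has a density $q_{jl}$ with respect to the product of its marginals.

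\textit{Step 1: Trimming.} Choose events $D_N$ with $Q(D_N)\to1$, each of which satisfies the conclusion of Lemma \ref{lem:core} and on each of which all the $q_{jl}$ are bounded. Let
\[
c_N=\Gamma_i(D_N)^+\,\E[\chi\Phi_i\one_{D_N}\mid x_i],\qquad\chi_N=\one_{D_N}\one_{|c_N|\le1}\,(\chi-c_N\cdot\Phi_i).
\]
Then $|\chi_N|\le2$ and $\E[\chi_N\Phi_i\mid x_i]=0$. Along a subsequence, almost surely, $\E[\chi\Phi_i\one_{D_N}\mid x_i]\to0$ and $\Gamma_i(D_N)\to\Gamma:=\E[\Phi_i\Phi_i^\top\mid x_i]$. Since $0\preceq\Gamma_i(D_N)\preceq\Gamma$, the ranges eventually agree, so the pseudoinverses converge. Thus $c_N\to0$, and $\chi_N\to\chi$ in $L^1$. Fix $N$ with $\E[\chi_N\chi]\ge3V/4$, and write $D=D_N$. From now on, $C$ denotes constants that may depend on $Q$, $D$, and the $\Phi_j$.

\textit{Step 2: A bound on corrections.} Let $\Psi_j=\one_D(\Gamma_j(D)^+)^{1/2}\Phi_j$. This function is bounded, by Lemma \ref{lem:core}, and $\E[\Psi_j\Psi_j^\top\mid x_j]$ is an orthogonal projection matrix. Hence
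\[
\Pi_jr=\Psi_j\cdot\E[r\Psi_j\mid x_j]
\]
defines an orthogonal projection in $L^2(Q)$. Let $H_j$ be its range. If $r$ vanishes off $D$, then $\Pi_jr=0$ if and only if $\E[r\Phi_j\mid x_j]=0$.

For $j\ne l$, write $g(x_l)=\E[r\Psi_l\mid x_l]$. Since $q_{jl}$ is bounded on $D$,
\begin{equation}\label{eq:smooth}
|\Pi_j\Pi_lr|\le C\,\E[|g(x_l)|\one_D\mid x_j]\le C\,\E|g|\le C\|r\|_2 .
\end{equation}
On a probability space, an operator that is bounded from $L^2$ to $L^\infty$ is Hilbert--Schmidt on $L^2$, and hence compact. Let $S:\bigoplus_jH_j\to L^2$ be the map that adds the components. Then $S^*S$ is the identity plus a compact operator, so $S$ is bounded below on the orthogonal complement of its kernel. In particular, $H=H_1+\dots+H_n$ is closed.

Let $\Pi$ be the orthogonal projection onto $H$. For any $r$, we can write $\Pi r=\sum_jh_j$ with $h_j\in H_j$ and $\|h_j\|_2\le C\|\Pi r\|_2$. Since $\|\Pi r\|_2^2=\sum_j\langle h_j,\Pi_jr\rangle$, we obtain $\|h_j\|_2\le C\max_l\|\Pi_lr\|_2$. Moreover, $h_j=\Pi_jr-\sum_{l\ne j}\Pi_jh_l$. By \eqref{eq:smooth},
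\begin{equation}\label{eq:inverse}
\|\Pi r\|_\infty\le C\max_j\|\Pi_jr\|_\infty .
\end{equation}

\textit{Step 3: The bit.} Fix a small $\rho>0$. Apply Lemma \ref{lem:repair} to $r_0=e\chi_N/2$ and $f=e\chi$, with $\delta=V/8$. The constraints are the coordinates of each $\Psi_j$, scaled to be bounded by one and conditioned on $x_j$, with constant tolerance $\rho$. For $j=i$, the function $r_0$ satisfies them by Step 1. For $j\ne i$, Lemma \ref{lem:key} provides an $e$ that makes the average violation small enough. We obtain $r'$ with
\[
|r'|\le\one_D,\qquad\E[r'e\chi]\ge V/4,\qquad\|\Pi_jr'\|_\infty\le C\rho\ \text{ for all }j.
\]
The constants do not depend on $\rho$ or $e$. By \eqref{eq:inverse}, we can therefore choose $\rho$ so that $\|\Pi r'\|_\infty\le V/8$. Let $r=(r'-\Pi r')/4$. This function vanishes off $D$ and is orthogonal to every $H_j$. It also satisfies $|r|\le1/2$ and $\E[re\chi]\ge V/32$.
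\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Take the messages $m=a$ and the functions $\phi_{jb}$ from the first part of Appendix \ref{app:main}. Run the construction of Appendix \ref{app:encrypt} with Lemma \ref{lem:exactbit} in place of Lemma \ref{lem:bit}. Each player decodes his recommended action, and now
\[
\E[\phi_{jb}\mid x_j,s]=\E[\phi_{jb}\mid x_j,a_j]\ge0 .
\]
So following the recommendations is a pure equilibrium with the given outcome. Given any $x_j$, the bits of $s$ are independent and fair. Hence $s$ is independent of $x_j$.

\begin{thebibliography}{99}

\bibitem[Aumann et~al.(1983)]{akrrw}
Aumann, R.~J., Y.~Katznelson, R.~Radner, R.~W. Rosenthal, and B.~Weiss (1983): ``Approximate Purification of Mixed Strategies,'' \textit{Mathematics of Operations Research}, 8, 327--341.

\bibitem[Bergemann and Morris(2016)]{bm}
Bergemann, D. and S.~Morris (2016): ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games,'' \textit{Theoretical Economics}, 11, 487--522.

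\bibitem[Dekel et~al.(2007)]{dfm}
Dekel, E., D.~Fudenberg, and S.~Morris (2007): ``Interim Correlated Rationalizability,'' \textit{Theoretical Economics}, 2, 15--40.

\bibitem[Douglas(1964)]{douglas}
Douglas, R.~G. (1964): ``On Extremal Measures and Subspace Density,'' \textit{Michigan Mathematical Journal}, 11, 243--246.

\bibitem[Dunagan and Vempala(2004)]{dv}
Dunagan, J. and S.~Vempala (2004): ``Optimal Outlier Removal in High-Dimensional Spaces,'' \textit{Journal of Computer and System Sciences}, 68, 335--373.

\bibitem[Fan(1953)]{fan}
Fan, K. (1953): ``Minimax Theorems,'' \textit{Proceedings of the National Academy of Sciences}, 39, 42--47.

\bibitem[Impagliazzo et~al.(1989)]{ill}
Impagliazzo, R., L.~A. Levin, and M.~Luby (1989): ``Pseudo-Random Generation from One-Way Functions,'' \textit{Proceedings of the 21st ACM Symposium on Theory of Computing}, 12--24.

\bibitem[Kajii and Morris(1997)]{km}
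Kajii, A. and S.~Morris (1997): ``The Robustness of Equilibria to Incomplete Information,'' \textit{Econometrica}, 65, 1283--1309.

\bibitem[Kuwahara et~al.(2026)]{kmy}
Kuwahara, K., S.~Mikami, and Y.~Yamamoto (2026): ``Public vs Private Communication in Bayesian Games,'' arXiv:2612.43542.

\bibitem[Lehrer and Sorin(1997)]{ls}
Lehrer, E. and S.~Sorin (1997): ``One-Shot Public Mediated Talk,'' \textit{Games and Economic Behavior}, 20, 131--148.

\bibitem[Lindenstrauss(1965)]{lindenstrauss}
Lindenstrauss, J. (1965): ``A Remark on Extreme Doubly Stochastic Measures,'' \textit{American Mathematical Monthly}, 72, 379--382.

\bibitem[Losert(1982)]{losert}
Losert, V. (1982): ``Counterexamples to Some Conjectures about Doubly Stochastic Measures,'' \textit{Pacific Journal of Mathematics}, 99, 387--397.

\bibitem[Morris et~al.(2024)]{mot}
Morris, S., D.~Oyama, and S.~Takahashi (2024): ``Implementation via Information Design in Binary-Action Supermodular Games,'' \textit{Econometrica}, 92, 775--813.

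\bibitem[Rubinstein(1989)]{rubinstein}
Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \textit{American Economic Review}, 79, 385--391.

\end{thebibliography}

\end{document}
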